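\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SLC}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\ME}{\mathcal{E}}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\msH}{\mathscr{H}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\da}{\dagger}
\newcommand{\gsf}{g_{\mathrm{sf}}}
\newcommand{\Tr}{\operatorname{Tr}}
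\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[The Hitchin metric on subintegrable systems]{The $\SLC$-Hitchin metric on subintegrable systems: a short proof of the exponential asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Horn and Li proved that on Hitchin's subintegrable systems the hyperk\"ahler metric of the $\SLC$-Hitchin moduli space approaches the semi-flat metric exponentially fast along rays. We give a short, self-contained proof of this theorem, of its extension to the closed strata over other strata of quadratic differentials, and of the exponential convergence of harmonic metrics for locally fiducial Higgs bundles. The spectral curve is only assumed to be irreducible. The proof needs no model solutions, no gluing of metrics and no estimate for a Green operator. The harmonic metrics are controlled by Harnack's inequality on the spectral curve, and the Hitchin norm is bounded from both sides by explicit test forms.
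\end{abstract}

\maketitle

\section{Introduction}

The moduli space of $\SLC$-Higgs bundles on a compact Riemann surface $\Sigma$ of genus $g\geq2$ carries Hitchin's hyperk\"ahler metric $g_{L^2}$ \cite{Hit87}. Where the spectral curve is smooth, the Hitchin fibration is an algebraically completely integrable system, and Freed's construction \cite{Freed} provides a second, semi-flat, metric. Gaiotto, Moore and Neitzke \cite{GMN} predicted that the two metrics are exponentially close for large Higgs fields. After the work of Mazzeo--Swoboda--Weiss--Witt \cite{MSWW16,MSWW19}, exponential decay along rays $(\ME,t\vp)$ was obtained by Dumas--Neitzke \cite{DN}, Fredrickson \cite{Fre} and Mochizuki \cite{Moc23,Moc24}. He, Horn and Li \cite{HHL} extended these results to parts of the singular locus. The purpose of this paper is to give an elementary proof of their theorems.

We write $q=-\det\vp$, and let $Z$ be the zero set of $q$. \emph{We assume throughout that $q$ is not the square of a holomorphic one-form}, that is, the spectral curve is reduced and irreducible. This is automatic if $q$ has a zero of odd order.

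\subsection{The rate of convergence to the limiting configuration}
Let $H_t$ be the harmonic metric of $(\ME,t\vp)$. Mochizuki \cite{Moc16} showed that away from $Z$ these solutions converge to a limiting configuration $H_\infty$. Mochizuki and Szab\'o asked about the rate.

\begin{question}[{\cite[Q2]{MS}}]
Is the convergence exponential on compact subsets of $\Sigma\setminus Z$?
\end{question}

They proved that it is when $(\ME,\vp)$ is the direct image of a line bundle on the normalized spectral curve. In \cite[Theorem 1.2]{HHL} this is extended to the larger class of locally fiducial Higgs bundles (Definition \ref{def:fid}), provided $q$ has a zero of odd order. Our first result contains that theorem.

\begin{theorem}\label{thm:conv}
Let $(\ME,\vp)$ be locally fiducial. For every compact set $K\subset\Sigma\setminus Z$ and every $l\geq0$ there are $C,\ep>0$ such that
\[
\|H_t-H_\infty\|_{C^l(K)}\leq Ce^{-\ep t}\qquad(t\geq1).
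\]
\end{theorem}

Bounds of the same form follow for the differences of the Chern connections and of the adjoints of $t\vp$.

\subsection{The hyperk\"ahler metric on the closed strata}
For a partition $\bp$ of $4g-4$, let $\MB_\bp$ be the set of non-square quadratic differentials whose zeros have multiplicities $\bp$. Let $\MM_\bp$ consist of the Higgs bundles over $\MB_\bp$ whose Higgs field vanishes to the largest possible order, namely $\lfloor m/2\rfloor$ at a zero of $q$ of order $m$. This space is denoted $\MM_{\bp,V_{\max}}$ in \cite{HHL}. When $\bp$ has $d$ parts equal to $2$ and all others equal to $1$, it is Hitchin's subintegrable system $\MM^d$ \cite{Hit19}, which has its own semi-flat metric $\gsf$.

\begin{question}[{\cite[Section 5.4]{Hit21}}]
Is the restriction of $g_{L^2}$ to $\MM^d$ asymptotic to $\gsf$?
\end{question}

The formula for $\gsf$ makes sense on every $\MM_\bp$ (Section \ref{ssec:sf}), and the main theorem reads as follows.

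\begin{theorem}\label{thm:main}
Let $(\ME,\vp)\in\MM_\bp$. There are $C,\ep>0$ such that
\[
\big|g_{L^2}(X,X)-\gsf(X,X)\big|\leq Ce^{-\ep t}\,\gsf(X,X)
\]
for all $t\geq1$ and all vectors $X$ tangent to $\MM_\bp$ at $(\ME,t\vp)$.
\end{theorem}

This contains \cite[Theorems 1.4 and 1.5]{HHL} and, for $d=0$, the case of smooth spectral curves. The partition need not have an odd part.

\subsection{The method and earlier work}
The proof in \cite{HHL} glues Painlev\'e model solutions into $H_\infty$, bounds the inverse of the linearized equation by a blow-up argument, and perturbs to a solution. It then follows \cite{Moc23}. Horizontal vectors are described by a \v Cech complex, and approximate harmonic forms are corrected by means of a uniform eigenvalue estimate. The approach of \cite{MS,Moc23} avoids the Painlev\'e solutions, but it glues solutions of Dirichlet problems and also needs the eigenvalue estimate. We replace these steps by two observations.

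First, the logarithm of the ratio of the metrics on the two eigenlines is an odd, almost harmonic function on the spectral curve. By Harnack's inequality its maximum drops by a definite factor as one moves away from $Z$. By a local symmetry of the Higgs field it can drop only by an exponentially small amount. Hence it is exponentially small.

Second, a single formula assigns to each odd harmonic form on the spectral curve a cocycle of the deformation complex. This assignment almost commutes with the quaternionic structure. Thus each of these cocycles is close to a coclosed form, and therefore almost minimizes the norm in its class.

Several ingredients are known, and we reprove them where they are used. Lemma \ref{lem:b} is the rank two case of Mochizuki's asymptotic decoupling \cite{Moc16}, which goes back to Simpson \cite{Sim}. The local symmetry is a form of the symmetric pairings of \cite{MS,HHL}. The local harmonic forms in Proposition \ref{prop:a}(i), and their treatment by Stokes' theorem, are due to Mochizuki \cite{Moc23}. They develop the use of holomorphic flows in \cite{DN,Fre}. The contraction in Proposition \ref{prop:f} is that of Schwarz's alternating method, and the two-sided bound \eqref{eq:hyper} is the hypercircle inequality of Prager and Synge \cite{PS}. For certain parabolic moduli spaces of complex dimension two, Cao \cite{Cao} recently deduced a lower bound for the Hitchin metric from an upper bound by comparing volume forms. Our lower bound is related to this idea, but it also applies when $\MM_\bp$ is not symplectic.

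Apart from textbook facts on the Laplace and Cauchy--Riemann equations, we use only the existence of harmonic metrics, the definition of $g_{L^2}$, and the spectral correspondence.

\section{Higgs bundles and limiting configurations}
This section fixes notation and describes the limiting configurations near $Z$.

\subsection{Harmonic metrics and the Hitchin metric}
An $\SLC$-Higgs bundle is a rank two holomorphic bundle $\ME$ with trivialized determinant, together with a holomorphic section $\vp$ of $\End^0(\ME)\otimes K_\Sigma$. Here $\End^0$ denotes trace-free endomorphisms. In a holomorphic frame, a Hermitian metric $H$ has connection form $A=H^{-1}\pa H=A_z\,dz$. It is \emph{harmonic} for the Higgs field $\phi\,dz$ if
\begin{equation}\label{eq:hit}
\pa_{\bar z}A_z=[\phi,\phi^\da],\qquad \phi^\da=H^{-1}\phi^*H .
\end{equation}
Since $q$ is not a square, $\vp$ preserves no line subbundle. Hence $(\ME,t\vp)$ is stable, and by \cite{Hit87} it has a unique harmonic metric $H_t$ with $\det H_t=1$. From now on $\da$ is the adjoint for $H_t$.

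On forms with values in $\End^0(\ME)$, put
\[
D''=\dbar_E+t\ad\vp,\qquad D'=\pa_{H_t}+t\ad\vp^\da .
\]
The connection $D=D'+D''$ is flat and preserves the trace pairing, and $(D')^2=(D'')^2=0$. For a one-form $a$ let $Ja=(a^{0,1})^\da-(a^{1,0})^\da$. Then $J^2=-1$, and for sections $u$ one has
\begin{equation}\label{eq:J}
JD''u=D'(u^\da),\qquad JD'u=-D''(u^\da).
\end{equation}
The $L^2$ product of one-forms is
\[
\langle a,c\rangle=-2i\int_\Sigma\Tr(a\wedge Jc),
\]
and $J$ preserves its norm. A tangent vector $X$ to the moduli space at $(\ME,t\vp)$ is a class of $D''$-closed one-forms modulo $D''$-exact ones. Its Hitchin norm is the norm of the harmonic representative. Equivalently, for any representative $a$,
\begin{equation}\label{eq:inf}
g_{L^2}(X,X)=\inf_u\|a+D''u\|^2 .
\end{equation}

\subsection{The normalized spectral curve}
Let $\pi:S\to\Sigma$ be the normalized spectral curve, $\sigma$ its involution, $R\subset S$ the set of ramification points, and $\omega$ the holomorphic one-form with $\omega^2=\pi^*q$. By our assumption $S$ is connected. We call an object on $S$ \emph{odd} if $\sigma$ changes its sign. Put $\Sigma^\circ=\Sigma\setminus Z$ and $S^\circ=\pi^{-1}(\Sigma^\circ)$. Over $S^\circ$ the endomorphism
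\[
\Theta=\vp/\omega
\]
is holomorphic and odd, and $\Theta^2=\Id$. If $\xi$ is an odd function or form on $S^\circ$, then $\xi\Theta$ descends to $\Sigma^\circ$.

\begin{definition}[{\cite{HHL}}]\label{def:fid}
The Higgs bundle $(\ME,\vp)$ is \emph{locally fiducial} if $\ME|_{\Sigma^\circ}$ has a flat metric $H_\infty$ with $\det H_\infty=1$ and orthogonal eigenlines of $\vp$, such that near each $p\in Z$ there are a coordinate $z$ and a holomorphic frame $e_1,e_2$ with
\begin{equation}\label{eq:model}
\vp=\begin{pmatrix}0&z^k\\ z^{m-k}&0\end{pmatrix}dz,\qquad
H_\infty=\begin{pmatrix}|z|^{n/2}&0\\0&|z|^{-n/2}\end{pmatrix},\qquad n=m-2k .
\end{equation}
Here $m$ and $k$ are the vanishing orders of $q$ and $\vp$ at $p$.
\end{definition}

In \cite{HHL} the metric $H_\infty$ is taken to be Mochizuki's limiting configuration. We need only the properties just listed. By Theorem \ref{thm:conv} they determine $H_\infty$ uniquely. Note that $H_\infty$ is harmonic for every $t\vp$, and that $\Theta$ is parallel and self-adjoint for $H_\infty$. In the frame of \eqref{eq:model},
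\begin{equation}\label{eq:local}
\omega=z^{m/2}dz,\qquad
\Theta=\begin{pmatrix}0&z^{-n/2}\\ z^{n/2}&0\end{pmatrix},\qquad
A_\infty=\frac n4\,\frac{dz}{z}\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
Choose $r>0$ so small that \eqref{eq:model} holds on disjoint discs $U_p=\{|z|<3r\}$. We write
\[
B_p=\{|z|\leq r\}\subset U_p,\qquad
\Sigma_j=\Sigma\setminus\bigcup_{p\in Z}\{|z|<jr\},\qquad S_j=\pi^{-1}(\Sigma_j)\qquad(j=1,2).
\]

\subsection{The closed strata}
Let $(\ME,\vp)\in\MM_\bp$ and $V=\lfloor\frac12\operatorname{div}q\rfloor$. Dividing $\vp$ by the canonical section of $\MO(V)$ gives a $K_\Sigma(-V)$-valued Higgs field whose spectral curve is the smooth curve $S$. By the spectral correspondence \cite[Proposition 3.6]{BNR}, the points of $\MM_\bp$ over $q$ are therefore the bundles $\ME=\pi_*\ML$, with $\vp$ induced by $\omega$, where $\ML$ is a line bundle with $\det\pi_*\ML\cong\MO$. These $\ML$ have degree $|R|/2$ and form a torsor over the Prym variety.

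\begin{lemma}\label{lem:fid}
Every point of $\MM_\bp$ is locally fiducial.
\end{lemma}

\begin{proof}
Since $\deg\ML=|R|/2$, solving a Poisson equation gives a flat metric $h$ on $\ML|_{S\setminus R}$ such that $|w|h$ is smooth and positive in a coordinate $w$ centred at any point of $R$. It is unique up to scale. Let $H_\infty$ be the orthogonal sum of $h$ over the two sheets, and choose $z$ near $p\in Z$ with $q=z^mdz^2$.

If $m$ is odd, write $z=w^2$ and $\omega=w^mdz$. Choose a holomorphic frame $e$ of $\ML$ with $2|e|_h^2=|w|^{-1}$, and put $e_1=we$, $e_2=e$. If $m$ is even, choose holomorphic frames $e',e''$ of squared length $1/2$ on the sheets where $\omega=z^{m/2}dz$ and $\omega=-z^{m/2}dz$. Put $e_1=e'+e''$, $e_2=e'-e''$. In both cases \eqref{eq:model} holds with $k=\lfloor m/2\rfloor$. In particular $\det H_\infty$ extends to a flat metric on the trivial bundle. It is thus constant, and we scale $h$ to make it $1$.
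\end{proof}

\section{Exponential convergence of the harmonic metrics}
In this section we prove Theorem \ref{thm:conv}. From here on, $C$ and $\ep$ are positive constants which may change between lines but do not depend on $t\geq1$. Powers of $t$ are absorbed by decreasing $\ep$.

Locally on $S^\circ$ choose $H_\infty$-parallel unit vectors $e_\pm$ with $\Theta e_\pm=\pm e_\pm$. They form a holomorphic frame, in which $H_\infty=\Id$ and
\begin{equation}\label{eq:H}
H_t=\begin{pmatrix}e^{f}\sqrt{1+|b|^2}&\bar b\\ b&e^{-f}\sqrt{1+|b|^2}\end{pmatrix}.
\end{equation}
The function $|b|$ is well defined on $\Sigma^\circ$, and $f$ is a well defined odd real function on $S^\circ$. We estimate first $b$, then $f$, and then the derivatives. Each step uses the following standard identity.

\begin{lemma}\label{lem:boch}
Let $(\ME_j,\phi_j\,dz,H_j)$, $j=1,2$, solve \eqref{eq:hit} on a disc, and let $u:\ME_1\to\ME_2$ be holomorphic with $\phi_2u=u\phi_1$. Then
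\[
\pa_z\pa_{\bar z}|u|^2=|\nabla_zu|^2+|\phi_2^\da u-u\phi_1^\da|^2 ,
\]
with adjoints taken for $H_1$ and $H_2$. In particular $|u|^2$ is subharmonic, and so is $\log|u|^2$ where $u\neq0$.
\end{lemma}

\begin{proof}
Let $\Phi u'=\phi_2u'-u'\phi_1$ act on $\operatorname{Hom}(\ME_1,\ME_2)$. By \eqref{eq:hit} and $\Phi u=0$, we have $\nabla_{\bar z}\nabla_zu=[\Phi,\Phi^\da]u=\Phi\Phi^\da u$. Differentiating $\pa_z|u|^2=\langle\nabla_zu,u\rangle$ gives the identity. The claim about the logarithm follows from $|\langle\nabla_zu,u\rangle|\leq|\nabla_zu||u|$.
\end{proof}

\subsection{The off-diagonal entry}

\begin{lemma}\label{lem:b}
On each compact subset of $\Sigma^\circ$ we have $|b|\leq Ce^{-\ep t}$.
\end{lemma}

\begin{proof}
Work on a disc $|\zeta|\leq\rho$ in $\Sigma^\circ$ with $\omega=d\zeta$, and put $Y=|b|^2$. From \eqref{eq:H} and $\Theta^2=\Id$ we get
\[
|\Theta|^2=2+4Y,\qquad |[\Theta,\Theta^\da]|^2=2|\Theta|^4-8=32Y(1+Y).
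\]
Lemma \ref{lem:boch} with $u=\Theta$ gives $\Delta Y\geq32t^2Y(1+Y)$, where $\Delta=4\pa_\zeta\pa_{\bar\zeta}$.

The function $W=\rho^2(\rho^2-|\zeta|^2)^{-2}$ satisfies $\Delta W\leq24W^2$ and blows up on the boundary. So $Y-W$ has no positive maximum, and $Y\leq2\rho^{-2}$ for $|\zeta|\leq\rho/2$. Next let
\[
W'=2\rho^{-2}\,\frac{\cosh(3t\operatorname{Re}\zeta)+\cosh(3t\operatorname{Im}\zeta)}{\cosh(t\rho)} .
\]
Then $\Delta W'=9t^2W'$, and $W'\geq Y$ on $|\zeta|=\rho/2$. The maximum principle gives $Y(0)\leq W'(0)\leq8\rho^{-2}e^{-t\rho}$. One value of $\rho$ works for all centres in a compact set.
\end{proof}

\subsection{The diagonal entries}

\begin{proposition}\label{prop:f}
On $S_1$ we have $|f|\leq Ce^{-\ep t}$.
\end{proposition}

\begin{proof}
Let $\delta=\max_{\Sigma_1}|b|$ and $M_j=\max_{\pa S_j}|f|$. We compare $M_1$ and $M_2$ in two ways.

\emph{Inside the discs.} In the frame of \eqref{eq:model}, the holomorphic endomorphism $\kappa=\diag(1,-1)$ of $\ME|_{U_p}$ anticommutes with $\vp$. Since $H_t$ is harmonic for both $t\vp$ and $-t\vp$, Lemma \ref{lem:boch} shows that $N=\frac14(|\kappa|^2_{H_t}-2)$ is subharmonic on all of $U_p$. Away from $p$ we may take
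\[
e_\pm=(z^{-n/4}e_1\pm z^{n/4}e_2)/\sqrt2 .
\]
Then $\kappa$ exchanges $e_+$ and $e_-$, and \eqref{eq:H} gives
\[
N=(1+|b|^2)\sinh^2f+(\operatorname{Im}b)^2 .
\]
Hence
\[
\sinh^2f\leq N\leq\sinh^2f+|b|^2\cosh^2f\leq\sinh^2(|f|+|b|).
\]
The maximum principle on the discs $|z|\leq2r$ yields
\begin{equation}\label{eq:in}
M_1\leq M_2+\delta .
\end{equation}

\emph{Outside the discs.} Regard $e_\pm$ as a map from the trivial line bundle with Higgs field $\pm t\omega$. By Lemma \ref{lem:boch}, both functions
\[
\log|e_\pm|^2_{H_t}=\pm f+\tfrac12\log(1+|b|^2)
\]
are subharmonic on $S^\circ$. Let $\hat f$ be the harmonic function on $S_1$ which equals $f$ on $\pa S_1$. It is odd, and $|\hat f|\leq M_1$. The subharmonic functions $\pm(f-\hat f)+\frac12\log(1+|b|^2)$ are at most $\delta^2/2$ on $\pa S_1$. Therefore
\begin{equation}\label{eq:hat}
|f-\hat f|\leq\delta^2/2\quad\text{on }S_1 .
\end{equation}
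The interior of $S_1$ is connected and contains the compact set $\pa S_2$. By Harnack's inequality for $M_1-\hat f\geq0$, there is $\Lambda\geq1$, independent of $t$, with
\[
M_1+\hat f(x)=M_1-\hat f(\sigma x)\leq\Lambda\big(M_1-\hat f(x)\big)\qquad(x\in\pa S_2).
\]
Thus $|\hat f|\leq\theta M_1$ on $\pa S_2$, where $\theta=(\Lambda-1)/(\Lambda+1)<1$. So
\begin{equation}\label{eq:out}
M_2\leq\theta M_1+\delta^2/2 .
\end{equation}

Adding \eqref{eq:in} and \eqref{eq:out} gives $(1-\theta)M_1\leq\delta+\delta^2/2$. The claim follows from \eqref{eq:hat} and Lemma \ref{lem:b}.
\end{proof}

\subsection{Higher derivatives}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Since $r$ may be taken arbitrarily small, Lemma \ref{lem:b} and Proposition \ref{prop:f} prove the case $l=0$. For the derivatives, work in the frame $e_\pm$ on a disc with $\omega=d\zeta$, and put $A=H_t^{-1}\pa_\zeta H_t$. We call a quantity small if it is $\MO(e^{-\ep t})$ on each smaller disc.

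Lemma \ref{lem:boch}, applied to the identity map $(\ME,H_\infty)\to(\ME,H_t)$, gives $|A|^2\leq C\Delta(\Tr H_t-2)$. Integrating against a cut-off function shows that $A$ is small in $L^2$. Moreover, by \eqref{eq:hit},
\[
\pa_{\bar\zeta}A=t^2[\Theta,H_t^{-1}\Theta H_t].
\]
If $H_t-\Id$ is small in $C^l$, then so is the right side. The interior estimate for $\pa_{\bar\zeta}$ makes $A$ small in $W^{l+1,4}\subset C^l$. Since $\pa_\zeta H_t=H_tA$ and $H_t$ is Hermitian, $H_t-\Id$ is then small in $C^{l+1}$. Induction on $l$ finishes the proof.
\end{proof}

\section{Gauss--Manin deformations}
For the rest of the paper we fix $(\ME,\vp)=\pi_*(\ML,\omega)\in\MM_\bp$. In this section we recall the semi-flat metric and write down a representative of each tangent vector at $(\ME,t\vp)$.

\subsection{The semi-flat metric}\label{ssec:sf}
A path in $\MM_\bp$ is \emph{horizontal} if the holonomy of the flat metric $h$ of Lemma \ref{lem:fid} is constant along it. Here $h$ is the restriction of $H_\infty$ to the eigenline over $S^\circ$. This is the Gauss--Manin connection of the Prym torsors. Indeed, $\ML\otimes\sigma^*\ML$ has trivial holonomy, so a $\sigma$-invariant member $\mathcal N$ of the torsor has holonomy $\pm1$. Our condition thus says that the degree zero bundle $\ML\otimes\mathcal N^{-1}$ has constant holonomy, which is the formulation in \cite{HHL}.

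Let $\msH$ be the space of odd complex harmonic one-forms on $S$. We write its elements as $\xi=\nu+\tau$, with $\nu$ holomorphic and $\tau$ antiholomorphic, and put
\[
J\xi=\bar\tau-\bar\nu,\qquad
\|\xi\|^2=-2i\int_S\xi\wedge J\xi=2i\int_S(\nu\wedge\bar\nu-\tau\wedge\bar\tau).
\]
A tangent vector $X$ at $(\ME,t\vp)$ is the sum of a vertical and a horizontal vector. The vertical part is a deformation of $\ML$, given by an odd class $[\tau]\in H^1(S,\MO)$. The horizontal part is the velocity of the horizontal lift of a path $t^2q_s$ in $\MB_\bp$ with $q_0=q$. It determines $\nu=t\dot\omega=t\,\pi^*\dot q/2\omega$. We call $\xi=\nu+\tau$ the \emph{spectral form} of $X$. As in \cite[Section 7]{HHL}, the semi-flat metric is
\[
\gsf(X,X)=\|\xi\|^2 .
\]
If $\MB_\bp$ is singular at $q$, then by a tangent vector we mean a sum of vertical vectors and velocities of horizontal paths. With this convention no genericity assumption is needed.

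\subsection{Representatives of tangent vectors}
Let $\xi=\nu+\tau\in\msH$ be arbitrary. On $\pi^{-1}(U_p)$ write $\nu=d\alpha$ and $\tau=d\beta$, where $\alpha$ and $\bar\beta$ are holomorphic and vanish on $\pi^{-1}(p)$. Both are odd. Define
\begin{equation}\label{eq:PQ}
v=\frac{\alpha}{t\omega},\qquad P=\alpha\Theta=\iota_v(t\vp),\qquad Q=\beta\Theta^\da=(\bar\beta\Theta)^\da .
\end{equation}
Then $v$ is a meromorphic vector field on $U_p$, holomorphic away from $p$. The endomorphisms $\alpha\Theta$ and $\bar\beta\Theta$ are multiplication by $\alpha$ and $\bar\beta$ on $\ME=\pi_*\ML$. So they are holomorphic on all of $U_p$ and commute with $\vp$. Hence $P$ and $Q$ are smooth on $U_p$, and by \eqref{eq:J},
\begin{equation}\label{eq:closed}
D''P=0,\qquad D'Q=0 .
\end{equation}
Fix a smooth function $\chi$ which equals $1$ near each $B_p$ and is supported in the discs $|z|<2r$. We denote by $A_t$ and $A_\infty$ the connection forms of $H_t$ and $H_\infty$ in the frame of \eqref{eq:model}.

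\begin{lemma}\label{lem:rep}
Let $X$ have spectral form $\xi$. Then $v$ is holomorphic on each $U_p$, and $X$ is represented by a smooth form whose restriction to $\Sigma^\circ$ is
\[
a_0=\xi\Theta+D''\big(\chi\,(\iota_vA_\infty-\beta\Theta)\big).
\]
\end{lemma}

\begin{proof}
By linearity we may treat the two types of vector separately. A vertical vector is the velocity of $\dbar_\ML+s\tau'$, where $\tau'=\tau-\dbar(\chi\beta)$ is cohomologous to $\tau$ and vanishes over each $B_p$. The direct image is $\dbar_E+s\tau'\Theta$, and $\tau'\Theta=\tau\Theta-D''(\chi\beta\Theta)$ as required.

Now let $q_s$ be a path in $\MB_\bp$ with $q_0=q$. For small $s$, on a neighbourhood of $|z|\leq2r$ we have $q_s=(z-p_s)^m\lambda_s(z)^2dz^2$. Here $p_s$ and $\lambda_s$ are smooth in $s$, with $p_0=0$ and $\lambda_0=1$. The coordinate
\[
z_s=(z-p_s)\Big(\tfrac{m+2}{2}\int_0^1y^{m/2}\lambda_s\big(p_s+y(z-p_s)\big)\,dy\Big)^{2/(m+2)}
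\]
satisfies $z_0=z$ and $q_s=z_s^mdz_s^2$. Differentiating $z_s^{m/2}dz_s$ gives $\nu=t\,d(z^{m/2}\dot z)$. Thus $\alpha=tz^{m/2}\dot z$, and $v=\dot z\,\pa_z$ is holomorphic.

On $\Sigma_0=\Sigma\setminus\bigcup_p\{|z|\leq r/2\}$ the ratios $q_s/q$ and $z_s/z$ are close to $1$, so their powers are defined. Put $\omega_s=(q_s/q)^{1/2}\omega$ and
\[
G_s=\diag\big((z_s/z)^{\chi n/4},\,(z_s/z)^{-\chi n/4}\big),
\]
extended by the identity outside the discs. Over $\Sigma_0$ consider the triple
\[
\big(G_s^{-1}\circ\dbar_E\circ G_s,\ \ \omega_s\,G_s^{-1}\Theta G_s,\ \ G_s^*H_\infty G_s\big).
\]
By \eqref{eq:local}, where $\chi=1$ it is the model \eqref{eq:model} with $z$ replaced by $z_s$. Extend it over the discs by this model. We obtain a path $(\ME_s,\vp_s)$ in $\MM_\bp$ over $q_s$, together with metrics satisfying Definition \ref{def:fid}. By uniqueness these are its limiting configurations.

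Over $\Sigma_0$, the map $G_s$ identifies their flat eigenlines with those of $(\ME,H_\infty)$. Since $\Sigma_0$ is a deformation retract of the complement of the zeros of $q_s$, the holonomy is constant. So $(\ME_s,t\vp_s)$ is the horizontal lift of $t^2q_s$.

On $\Sigma_0$ its velocity is $t\dot\omega\,\Theta+D''\dot G$, and $\dot G=\chi\,\iota_vA_\infty$ by \eqref{eq:local}. This is $a_0$. The equality persists on $0<|z|<r$, where both sides are holomorphic one-forms.
\end{proof}

\begin{remark}
By Lemma \ref{lem:rep} and $\Tr(\Theta[\vp,\cdot\,])=0$, the holomorphic symplectic form $-2i\int_\Sigma\Tr(a\wedge a')$ pairs a vertical and a horizontal vector to $-2i\int_S\tau\wedge\nu$. On $\MM^d$ every odd holomorphic $\nu$ occurs. Hence $\|\nu\|^2$ is dual to the flat metric $\|\tau\|^2$ given by the polarization of the fibre, and $\gsf$ is Freed's metric.
\end{remark}

\section{Comparison of the metrics}
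In this section we prove Theorem \ref{thm:main}. The constants in all error terms are independent of $t$ and $\xi$.

\subsection{The test forms}
For every $\xi\in\msH$, whether or not it is the spectral form of a tangent vector, define on $\Sigma^\circ$
\begin{equation}\label{eq:a}
a(\xi)=\xi\Theta+D''(\chi\gamma),\qquad \gamma=\iota_v(A_\infty-A_t)+\beta(\Theta^\da-\Theta).
\end{equation}

\begin{proposition}\label{prop:a}
The form $a(\xi)$ has the following properties.
\begin{enumerate}
\item[(i)] On $B_p\setminus\{p\}$ it equals $D'P+D''Q$. It extends to a smooth $D''$-closed form on $\Sigma$.
\item[(ii)] On $\Sigma_1$ it equals $\xi\Theta+\MO(e^{-\ep t})\|\xi\|$.
\item[(iii)] If $\xi$ is the spectral form of $X$, then $a(\xi)$ represents $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Recall that $P=\iota_v(t\vp)$. The $(1,0)$-part of $D''\iota_v(A_\infty-A_t)$ is
\[
[t\vp,\iota_v(A_\infty-A_t)]=[A_t-A_\infty,P]=\pa_{H_t}P-\pa_{H_\infty}P=\pa_{H_t}P-\nu\Theta .
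\]
Since $H_\infty$ is flat, its $(0,1)$-part is $-\dbar(\iota_vA_t)$, which equals $[t\vp^\da,P]$ by \eqref{eq:hit}. Hence
\[
\nu\Theta+D''\iota_v(A_\infty-A_t)=D'P .
\]
Also $D''(\beta\Theta)=\tau\Theta$, so $\tau\Theta+D''\big(\beta(\Theta^\da-\Theta)\big)=D''Q$. This proves the formula, and smoothness at $p$ follows. The form is closed because $D''(\xi\Theta)=0$ on $\Sigma^\circ$.

(ii) Since $\msH$ is finite dimensional, $v$ and $\beta$ are bounded in $C^1$ by $C\|\xi\|$ on the annuli $r\leq|z|\leq2r$. By Lemma \ref{lem:fid} and Theorem \ref{thm:conv}, $A_\infty-A_t$ and $\Theta^\da-\Theta$ are $\MO(e^{-\ep t})$ in $C^1$ there. Now use \eqref{eq:a}.

(iii) With $a_0$ as in Lemma \ref{lem:rep}, we have $a(\xi)-a_0=D''\big(\chi(Q-\iota_vA_t)\big)$. The section $\chi(Q-\iota_vA_t)$ is smooth on $\Sigma$ because $v$ is holomorphic.
\end{proof}

\begin{proposition}\label{prop:norm}
For all $\xi\in\msH$,
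\begin{align}
\|a(J\xi)-Ja(\xi)\|&\leq Ce^{-\ep t}\|\xi\|,\label{eq:rot}\\
\big|\,\|a(\xi)\|^2-\|\xi\|^2\big|&\leq Ce^{-\ep t}\|\xi\|^2.\label{eq:norm}
\end{align}
\end{proposition}

\begin{proof}
Write $a=a(\xi)$. Replacing $\xi$ by $J\xi$ replaces $(\alpha,\beta)$ by $(\bar\beta,-\bar\alpha)$, and hence $(P,Q)$ by $(Q^\da,-P^\da)$. By Proposition \ref{prop:a}(i) and \eqref{eq:J},
\[
a(J\xi)=D'(Q^\da)-D''(P^\da)=Ja\qquad\text{on }B_p .
\]
On $\Sigma_1$ we have $\Theta^\da=\Theta+\MO(e^{-\ep t})$. So by Proposition \ref{prop:a}(ii), both $a(J\xi)$ and $Ja$ equal $(J\xi)\Theta+\MO(e^{-\ep t})\|\xi\|$ there. This proves \eqref{eq:rot}.

In the rest of the proof, $\approx$ means equality up to $\MO(e^{-\ep t})\|\xi\|^2$. Since $\Tr\Theta^2=2=\deg\pi$, the estimates on $\Sigma_1$ give
\[
\int_{\Sigma_1}\Tr(a\wedge Ja)\approx\int_{S_1}\xi\wedge J\xi .
\]
On $B_p$, \eqref{eq:closed} gives $a=D(P+Q)$ and $Ja=D(Q^\da-P^\da)$. In particular $DJa=0$ there. On $\pa B_p\subset\Sigma_1$ we have $P+Q=(\alpha+\beta)\Theta+\MO(e^{-\ep t})\|\xi\|$. Applying Stokes' theorem on $\Sigma$ and then on $S$, we obtain
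\[
\int_{B_p}\Tr(a\wedge Ja)=\int_{\pa B_p}\Tr\big((P+Q)\,Ja\big)
\approx\int_{\pi^{-1}(\pa B_p)}(\alpha+\beta)\,J\xi=\int_{\pi^{-1}(B_p)}\xi\wedge J\xi .
\]
Adding the contributions of $\Sigma_1$ and the discs proves \eqref{eq:norm}.
\end{proof}

\subsection{Comparing $g_{L^2}$ and $\gsf$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\xi$ be the spectral form of $X$, and put $a=a(\xi)$ and $c=-Ja(J\xi)$. The form $Jc=a(J\xi)$ is $D''$-closed. Hence, for every smooth section $u$ of $\End^0(\ME)$,
\[
\langle D''u,c\rangle=-2i\int_\Sigma\Tr\big(D''u\wedge a(J\xi)\big)=-2i\int_\Sigma d\,\Tr\big(u\,a(J\xi)^{1,0}\big)=0 .
\]
It follows that
\[
\|a+D''u\|^2=\|a\|^2+2\operatorname{Re}\langle D''u,a-c\rangle+\|D''u\|^2\geq\|a\|^2-\|a-c\|^2 .
\]
By Proposition \ref{prop:a}(iii) the form $a$ represents $X$, so \eqref{eq:inf} gives
\begin{equation}\label{eq:hyper}
\|a\|^2-\|a-c\|^2\leq g_{L^2}(X,X)\leq\|a\|^2 .
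\end{equation}
By \eqref{eq:rot}, $\|a-c\|=\|Ja(\xi)-a(J\xi)\|\leq Ce^{-\ep t}\|\xi\|$. By \eqref{eq:norm}, both bounds in \eqref{eq:hyper} therefore equal $(1+\MO(e^{-\ep t}))\|\xi\|^2$. Since $\gsf(X,X)=\|\xi\|^2$, the theorem follows.
\end{proof}

\end{document}
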